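\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Universality for transversal Hamilton cycles with a constant error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $C$ with the following property. If $G_1,\dots,G_m$ are graphs on a common set of $n$ vertices, each of minimum degree at least $n/2+C$, then for every $\chi:[n]\to[m]$ some Hamilton cycle has its $i$-th edge in $G_{\chi(i)}$ for all $i$. Bowtell, Morris, Pehova and Staden proved this with $o(n)$ in place of $C$. The bound is best possible up to the value of $C$.
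\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{dirac} says that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. Many of its extensions were first proved with an error term of $o(n)$ in the degree, and reducing such a term usually requires an understanding of the nearly extremal graphs. This paper concerns an extension in which each edge of the cycle must come from its own prescribed graph.

\subsection{Transversal embedding}
Let $\mathbf G=(G_1,\dots,G_m)$ be a collection of graphs on a common set $V$ of $n$ vertices, and let $\delta(\mathbf G)=\min_i\delta(G_i)$. We think of $i$ as the \emph{colour} of $G_i$. Joos and Kim~\cite{jk}, sharpening a result of Cheng, Wang and Zhao~\cite{cwz}, proved that if $m=n$ and $\delta(\mathbf G)\ge n/2$, then there is a Hamilton cycle with one edge of each colour. Cheng and Staden~\cite{cs} proved a stability version, and the survey~\cite{sww} describes many related results. These theorems give no control over the order of the colours.

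\subsection{Pattern embedding}
Bowtell, Morris, Pehova and Staden~\cite{bmps} showed that the order can be prescribed when $\delta(\mathbf G)\ge(1/2+o(1))n$. Colour patterns of factors had been considered by Montgomery, M\"uyesser and Pehova~\cite{mmp}. The theorem of~\cite{bmps} has since been extended to powers of cycles by Heath, Hyde, Morrison and Ogden~\cite{hhmo}, and to random graphs by Christoph, Martinsson and Milojevi\'c~\cite{cmm}. To our knowledge its error term has not been improved. The authors of~\cite{bmps} suspected that it could be made logarithmic or even constant, and that the true threshold is at most $n/2+1$.

\subsection{Main result}
We show that a constant suffices.

\begin{theo}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all $m$ and $n$. If $\mathbf G=(G_1,\dots,G_m)$ is a collection of graphs on a common set of $n$ vertices with $\delta(\mathbf G)\ge n/2+C$, then for every $\chi:[n]\to[m]$ there is a Hamilton cycle $e_1\dots e_n$ with $e_i\in G_{\chi(i)}$ for all $i$.
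\end{theo}

As observed in~\cite{bmps}, passing to the collection $(G_{\chi(1)},\dots,G_{\chi(n)})$ reduces this to the following case.

\begin{theo}\label{thm:main}
There is an absolute constant $C$ such that, whenever $(G_i)_{i\in\mathbb Z_n}$ are graphs of minimum degree at least $n/2+C$ on a common set $V$ of $n$ vertices, $V$ has a cyclic ordering $(v_i)_{i\in\mathbb Z_n}$ with $v_iv_{i+1}\in G_i$ for all $i$.
\end{theo}

At Dirac's bound itself, every pattern is therefore realised up to a bounded number of errors.

\begin{cor}
If $\delta(G_i)\ge n/2$ for all $i\in\mathbb Z_n$, then some cyclic ordering of $V$ has $v_iv_{i+1}\in G_i$ for all but at most $4C+1$ indices $i$.
\end{cor}

\begin{proof}
Take $C$ to be an integer. Add $2C$ vertices joined to everything, append $2C$ complete graphs, and apply Theorem~\ref{thm:main}. Replace each new vertex among the first $n$ positions by an old vertex from the last $2C$ positions, and delete those last positions.
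\end{proof}

\subsection{Tightness}
The constant cannot be zero. A construction of Gupta, Hamann, Parczyk and Sgueglia, recorded in~\cite{bmps}, takes $n$ even and splits $V$ into halves. One graph is complete bipartite between the halves. The other consists of a clique on each half and a perfect matching between them. No Hamilton cycle has two consecutive edges in the second graph and all other edges in the first.

We do not determine the least admissible $C$. Our proof is by compactness and gives no numerical value for it.

\subsection{Proof strategy}
The proof in~\cite{bmps} makes linearly many connections through common neighbours, which a linear error term supplies. With a constant error term we can afford only boundedly many. Moreover, each $G_i$ may be nearly extremal with respect to its own partition of $V$.

We divide $V$ into boundedly many classes of interchangeable vertices and look for a closed walk that visits each class the right number of times. Most errors in these counts can be corrected by local moves. This follows the lattice-based approach of Keevash and Mycroft~\cite{km} and Han~\cite{han}. What local moves cannot change turns out to be a vector of dimension at most two, which we call the \emph{charge}. The main work is to make the charge correct up to a bounded error. We use necklace splitting for this, together with an augmenting-path argument in the spirit of results on rainbow matchings such as~\cite{drisko}. The surplus in the degree then removes the last error.

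\subsection{Organisation}
Section~\ref{sec:prelim} contains notation and preliminaries. Section~\ref{sec:overview} states four main lemmas, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:blocks}--\ref{sec:cover}. Section~\ref{sec:end} discusses what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of counterexamples with minimum degree at least $n/2+k$, where $k\to\infty$. Hence $n\to\infty$, and we may assume $k=o(n)$. We fix this sequence and derive a contradiction.

Asymptotic notation refers to the sequence and is uniform over colours and positions. We pass to subsequences freely, in particular to make countably many bounded quantities converge. Constants may depend on the sequence, and a quantity is \emph{bounded} if it is at most a constant. Constants in a hierarchy $a\ll b$ are chosen from right to left.

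The elements of $\mathbb Z_n$ are both \emph{positions} and colours, with colour $i$ joining positions $i$ and $i+1$. A \emph{walk} on an interval of positions is a sequence $(v_i)$ with $v_iv_{i+1}\in G_i$, and it is a \emph{path} if its vertices are distinct. We write $N_i(v)$ for the neighbourhood of $v$ in $G_i$, and $e_i(X,Y)$ for the number of pairs in $X\times Y$ that are edges of $G_i$. For all vertices $u,v$ and colours $i,j$,
\begin{equation}\label{eq:cherry}
|N_i(u)\cap N_j(v)|\ge 2k .
\end{equation}

\subsection{Two tools}

\begin{lemma}\label{lem:neck}
Let $z_1,\dots,z_m\in\mathbb R^2$ have length at most $M$ and let $\lambda\in[0,1]$. Some union $I$ of at most five intervals of $[m]$ satisfies $|\sum_{j\in I}z_j-\lambda\sum_jz_j|\le10M$.
\end{lemma}

\begin{proof}
By a theorem of Stromquist and Woodall~\cite{sw}, given at most four non-atomic probability measures on a circle, some union of at most four arcs has measure $\lambda$ in each. Spread $z_j$ over the $j$-th of $m$ equal arcs. Apply the theorem to the normalised positive and negative parts of the two coordinates, and round the endpoints.
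\end{proof}

The next result is \cite[Theorem 1.2]{egj} with $\delta=1/2$.

\begin{theo}[Ehard, Glock and Joos]\label{thm:egj}
Let $u\ge2$, let $c=1/(100u^2)$ and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a $u$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$ and at most $\exp(\Delta^{c^2})$ edges. Given at most $\exp(\Delta^{c^2})$ non-negative functions $f$ on $E(\mathcal H)$, there is a matching $M$ with $f(M)=(1\pm\Delta^{-c})f(E(\mathcal H))/\Delta$ for each of them that satisfies $f(E(\mathcal H))\ge\Delta^{3/2}\max f$.
\end{theo}

\subsection{Split colours and joints}
Suppose that for each $n$ we have at most $n$ numbers $z_i\in[0,1]$. A diagonal argument gives a threshold that is $o(1)$ and satisfies the following: the limit of $n^{-1}$ times the number of $z_i$ between the threshold and $\eta$ tends to $0$ as $\eta\to0$. We call the $z_i$ up to the threshold \emph{negligible}.

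Let $\eta_i$ be the minimum of $e_i(X,Y)/n^2$ over sets $X,Y$ of size $\lfloor n/2\rfloor$. Colour $i$ is \emph{split} if $\eta_i$ is negligible. In that case let $X,Y$ attain the minimum. By the degree condition, all but $o(n^2)$ pairs in $X\times(V\sm Y)$ and in $Y\times(V\sm X)$ are edges. The pairs between $X\cap Y$ and $X\sm Y$ are then almost all edges and almost all non-edges, so one of these two sets has size $o(n)$. Thus $G_i$ nearly contains two disjoint cliques of order $n/2$, or a balanced complete bipartite graph.

After moving $o(n)$ vertices, we obtain a map $x_i:V\to\{\pm1\}$ and a \emph{type} $t_i\in\{\pm1\}$ with the following properties. The \emph{sides} $X_i^s=x_i^{-1}(s)$ have size $n/2+o(n)$. The graph
\[G_i'=\{uv\in G_i:\ x_i(v)=t_ix_i(u)\}\]
has minimum degree at least $n/5$, and all but $o(n)$ of its vertices have degree $n/2-o(n)$. We call $i$ a \emph{clique colour} if $t_i=1$ and a \emph{bipartite colour} if $t_i=-1$. For a colour that is not split we put $G_i'=G_i$, $x_i=0$, $t_i=1$ and $X_i^+=X_i^-=V$. A walk is \emph{tidy} if it uses only the graphs $G'_i$.

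If colours $i-1$ and $i$ are both split, let $\rho_i=\min_{s,s'}|X_{i-1}^s\cap X_i^{s'}|/n$, and call position $i$ \emph{rigid} if $\rho_i$ is negligible. At a rigid position, $x_{i-1}$ agrees with $x_i$ or with $-x_i$ outside $o(n)$ vertices. If the two colours are not both split, let $\rho_i$ be the least $\eta_j$ over the non-split colours $j\in\{i-1,i\}$. A non-rigid position is an \emph{$\eta$-joint} if $\rho_i\ge\eta$, and is \emph{$\eta$-weak} otherwise. The limiting proportion of $\eta$-weak positions tends to $0$ with $\eta$.

\begin{lemma}\label{lem:joint}
Let $i$ be an $\eta$-joint, and let $[a,a']$ have bounded length with $a+3\le i\le a'-3$. Then any two vertices are the ends of at least $cn^{a'-a-1}$ tidy walks on $[a,a']$, where $c=c(\eta,a'-a)>0$.
\end{lemma}

\begin{proof}
If $S$ has linear size, then by double counting at least $(1/2-\eta/10)n$ vertices have at least $\eta|S|/20$ neighbours in $S$ in any given $G_j'$. So from either end we reach a set of $(1/2-\eta/10)n$ vertices at every position at distance at least two, each of them by a positive proportion of all vertex sequences.

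If a colour $j\in\{i-1,i\}$ is not split, the sets reached at $j$ from the left and at $j+1$ from the right are joined by at least $\eta n^2/2$ edges. Otherwise the sets reached at $i-1$ and $i+1$ each have a linear subset that is almost completely joined to a side of $x_{i-1}$ and of $x_i$ respectively. These two sides share at least $\eta n$ vertices.
\end{proof}

\begin{lemma}\label{lem:weights}
If colour $i$ is not split, there is a doubly stochastic matrix $P_i$ that vanishes off $G_i$ and whose entries on $G_i$ lie between $\eta_i/(10n)$ and $16/n$.
\end{lemma}

\begin{proof}
Put $\lambda=\eta_i/10\le1/40$ and give each edge weight $\lambda/n$. We must add weights of at most $15/n$ with row and column sums $1-\lambda|N_i(v)|/n\in[1-\lambda,1]$. By the max-flow min-cut theorem it suffices to show, for $|X|\le|Y|$, that
\[15e_i(X,Y)/n\ge\min\{|X|,\ |X|+|Y|-n+\lambda n\}.\]
We may assume that the right side is positive. Let $y=|Y|-n/2$, so that $e_i(X,Y)\ge|X|y$ and the second term is at most $2y+\lambda n$. If $y\ge n/4$, the left side is at least $|X|$. If $\lambda n\le y<n/4$, then $|X|\ge n/5$ and the left side is at least $3y$. If $y<\lambda n$, then $|X|\ge n/2-2\lambda n$, so $e_i(X,Y)\ge(\eta_i-4\lambda)n^2$ and the left side exceeds $3\lambda n$.
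\end{proof}

For a split colour we let $P_i$ equal $2/n$ on $G_i'$ and $0$ elsewhere. Its row and column sums are at most $1+o(1)$, and their average is $1-o(1)$.

\subsection{Classes and charge}
We are in the \emph{jointed case} if, for some constant $\gamma_0>0$, at least $\gamma_0n$ positions are $\gamma_0$-joints. Otherwise all but $o(n)$ positions are rigid, and we are in the \emph{rigid case}. In each case we define a constant $\gamma$ and a graph $\Gamma$ on $V$ with minimum degree at least $\gamma n$.

In the jointed case put $\gamma=\gamma_0^2/10$. Two vertices are \emph{twins at $i$} if they have at least $\gamma n$ common neighbours in each of $G'_{i-1}$ and $G'_i$. Join them in $\Gamma$ if they are twins at $\gamma n$ or more $\gamma_0$-joints. In a split colour, a vertex $u$ shares $\gamma n$ neighbours with almost every vertex on its side. In a colour with $\eta_j\ge\gamma_0$, it does so with at least $(1+\gamma_0)n/2$ vertices, by the definition of $\eta_j$. So $u$ has at least $\gamma_0n/3$ twins at every $\gamma_0$-joint, and averaging gives the degree bound.

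In the rigid case put $\gamma=1/5$, and join two vertices if they lie on the same side in at least $n/4$ split colours. Again averaging gives the degree bound.

We decompose $\Gamma$ into robust components, much as in~\cite{klos}. In a partition of $V$ into parts of linear size with $o(n^2)$ crossing edges of $\Gamma$, each part has size at least $(\gamma-o(1))n$. Choose a subsequence and such a partition $V_1,\dots,V_r$ with $r$ maximal. After moving $o(n)$ vertices, each $\Gamma[V_j]$ has minimum degree at least $\gamma^2n/2$. We call the parts \emph{classes} and put $\pi_j=\lim|V_j|/n$.

Let $\theta'\ll\theta$. For $S\subseteq V_j$ with $|S|\ge\theta n$, put $S^0=S$, and let $S^{m+1}$ consist of $S^m$ and the vertices of $V_j$ with at least $\theta'n$ $\Gamma$-neighbours in $S^m$. If $|V_j\sm S^m|\le\gamma^2n/4$, then $S^{m+1}=V_j$. Otherwise the maximality of $r$ gives $2\theta'n^2$ edges between $S^m$ and $V_j\sm S^m$, so $|S^{m+1}\sm S^m|\ge\theta'n$. Hence
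\begin{equation}\label{eq:layers}
S^m=V_j\quad\text{for }m\ge1/\theta'.
\end{equation}

The \emph{profile} of a walk is the vector in $\mathbb Z^r$ that counts its visits to the classes. A \emph{$\xi$-alternative} to a tidy walk is a tidy walk on the same interval, with the same ends, whose profile is greater by $\xi$. Call $\xi\in\mathbb Z^r$ a \emph{move} if for some constant $L$ there are $\Omega(n^{2L-1})$ triples consisting of an interval of $L$ positions, a tidy walk on it and a $\xi$-alternative. Negatives of moves are moves. Let $U$ be the real span of the moves, and fix moves $\xi_1,\xi_2,\dots$ that form a basis of $U$. Let
\[q:\mathbb R^r\to\mathbb R^r/(U+\mathbb R\pi)\cong\mathbb R^d\]
be the quotient map. The \emph{charge} $q(v)$ of $v\in V_j$ is the image of the $j$-th unit vector. Charges of sets and walks are sums of charges of vertices, so $q(V)=o(n)$. The set $\mathcal Q$ of charges of vertices spans $\mathbb R^d$.

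Let $\beta>0$ be small in terms of $\gamma$, $\pi$, $q$ and the $\xi_j$. Implied constants in $O(\cdot)$ depend only on these data and $\beta$. Averaging gives the following for each $\xi=\pm\xi_j$ and some $L\le1/\beta$.
\begin{enumerate}
\item[(M)] There are at least $\beta n$ intervals of $L$ positions, none of them $\beta$-weak, each carrying at least $\beta n^L$ tidy walks that have at least $\beta n^{L-2}$ $\xi$-alternatives.
\end{enumerate}
On vectors with coordinate sum zero, $q$ has kernel $U$. So every such $\Delta\in\mathbb Z^r$ can be written as
\begin{equation}\label{eq:round}
\Delta=\textstyle\sum_jm_j\xi_j+\Delta',\qquad m_j\in\mathbb Z,\quad m_j=O(\|\Delta\|),\quad \|\Delta'\|=O(1+|q(\Delta)|).
\end{equation}

\section{Main lemmas and proof overview}\label{sec:overview}

We fix constants
\[1/K,\nu\ll1/\ell\ll\zeta,1/b\ll\eps\ll\alpha\ll\theta'\ll\theta\ll\beta,\]
where $b$ and $\zeta$ come from the first lemma. It says that most of the cycle consists of short intervals on which the charge of a walk is determined by its ends.

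\begin{lemma}[Blocks]\label{lem:blocks}
Given $\eps$, there are $b$ and $\zeta$ such that the following holds for all large $\ell$. All but $10\eps n$ positions are covered by intervals of $\ell$ positions, called \emph{blocks}, any two of which are separated by at least three positions. Each block is \emph{rigid} or \emph{mixing}, and in the rigid case all blocks are rigid. Each position $i$ of a block has a set $T_i$ of $n-o(n)$ \emph{typical} vertices, which have degree at least $n/2-o(n)$ in $G'_{i-1}$ and in $G'_i$. Moreover:
\begin{enumerate}[(B1)]
\item All positions of a rigid block are rigid. If there is such a block then $d\le1$ and, after rescaling $q$ and negating some $x_j$, we have $x_{i-1}=x_i$ and $q=d\,x_i$ on $T_i$ at each position $i$ of a rigid block.
\item For a mixing block $[a+1,a']$ there are vectors $\phi_a,\dots,\phi_{a'}$ from a fixed finite set, with $\phi_j=0$ for non-split $j$, such that $q=\phi_ix_i-t_{i-1}\phi_{i-1}x_{i-1}$ on $T_i$.
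\item Call the first $b$ and the last $b$ positions of a block its \emph{borders}. Any two vertices at the positions on either side of a border of a mixing block are joined by at least $\zeta n^b$ tidy walks that use typical vertices in the border.
\end{enumerate}
\end{lemma}

The sides of a split colour have almost equal sizes, and every class has linear size. So (B1) and (B2) give
\begin{equation}\label{eq:sym}
d\le2,\qquad|\mathcal Q|\le4,\qquad\mathcal Q=-\mathcal Q,\qquad|q^{-1}(c)|=|q^{-1}(-c)|+o(n)\ \text{ for }c\in\mathcal Q.
\end{equation}

The \emph{core} of a block is the part between its borders, and the intervals between blocks are \emph{gaps}. A tidy walk is \emph{clean} if its vertices at positions in blocks are typical. In a rigid block the sides $\sigma_i=x_i(v_i)$ of a clean walk satisfy $\sigma_{i+1}=t_i\sigma_i$. So they form one of two opposite sequences, the \emph{threads}.

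A clean walk on $[a,a'+1]$ crosses the block $[a+1,a']$ with \emph{orientation} $(s,s')\in\{\pm1\}^2$ if $v_a\in X_a^s$ and $v_{a'+1}\in X_{a'}^{s'}$. For a rigid block we allow only the two orientations that come from threads. The charge of the walk on the block is $d\sum\sigma_i$ in a rigid block. In a mixing block, (B2) telescopes to give $t_{a'}\phi_{a'}s'-\phi_as$. In both cases the charge depends only on the orientation, and it changes sign when the orientation is negated.

The second lemma chooses a small set $B$ of vertices and a plan for the whole cycle. In the rigid case we call the vertices of $B$ \emph{heavy}. In the jointed case no vertex is heavy. A \emph{frame} consists of the following data.
\begin{enumerate}[(F1)]
\item Boundedly many disjoint intervals of bounded length, called \emph{cuts}, which start and end in gaps. Blocks inside cuts are forgotten. Apart from the ports in (F2), the cuts are filled with vertex-disjoint paths.
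\item Gadgets inside the cuts, each with its own \emph{spare} vertices, which are neither heavy nor otherwise used.
\begin{itemize}
\item For each ordered pair of classes there are $K$ \emph{exchangers}. An exchanger is a position whose occupant is a non-heavy vertex of the first class and can be replaced by a spare vertex of the second.
\item In the rigid case there are $\ell$ \emph{ports}. A port is five consecutive empty positions with four spare vertices. It can be filled by any given unused vertex, two of its spare vertices, and two further vertices avoiding any given $n/10$ vertices.
\end{itemize}
We write $W$ for the bounded set of all cut vertices and spare vertices.
\item An orientation of each block.
\item A set $S_i$, contained in one class, for each gap position $i$ that is not interior to a cut. At an end of a cut, $S_i$ consists of the vertex there, and elsewhere $|S_i|\ge\beta n$. If $S_i$ and $S_{i+1}$ are defined, each vertex of $S_i$ has at least $\min\{\beta n,|S_{i+1}|\}$ $G_i$-neighbours in $S_{i+1}$. The sets next to a block lie in the sides required by its orientation.
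\end{enumerate}
A frame determines the charge of each block and of each other position outside the ports. Their sum $\Sigma$ is the \emph{charge of the frame}.

From now on $\sigma_i$ denotes the side at $i$ of the thread chosen by the frame, with $\sigma_i=0$ outside rigid blocks. A walk \emph{follows the frame} if $x_i(v_i)=\sigma_i$ at all its positions in rigid blocks. A sequence $y\in[-1,1]^{\mathbb Z_n}$ is \emph{balanced} if $|\sum_i\sigma_iy_i|\le\nu n$.

\begin{lemma}[Frame]\label{lem:frame}
Given $2r+2$ sequences, there are a set $B$ of at most $2\nu n$ vertices and a frame of bounded charge for which these sequences are balanced. Moreover, for each $v\notin B$, the sequence $(x_i(v))_i$ is balanced and $v$ is typical at all but $\nu n$ positions of blocks.
\end{lemma}

The frame has bounded charge, but $q(V)$ need not be bounded, and heavy vertices still need a place. The third lemma deals with both problems.

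\begin{lemma}[Balancing]\label{lem:bal}
Given $2r$ sequences, we can find $B$ and a frame as in Lemma~\ref{lem:frame}, together with vertex-disjoint paths in $V\sm W$ on the cores of $O(\nu n)$ \emph{special} blocks, such that:
\begin{enumerate}[(i)]
\item the ends of these paths are typical and follow the frame;
\item all but at most $\ell$ heavy vertices lie in $W$ or on these paths;
\item if the remaining parts of all blocks are filled cleanly and in accordance with the frame, then the total charge outside the ports is $q(V)+O(\ell)$.
\end{enumerate}
\end{lemma}

The last lemma covers almost everything else by paths that also serve as an absorber. An inner position of one of these paths is a \emph{slot}. Its \emph{candidates} are the vertices adjacent, in the appropriate colours, to the occupants of both neighbouring positions. A slot is \emph{good} if it has at least $\theta n$ candidates in the class of its occupant. Two vertices are \emph{admissible ends} for a border if they are distinct, the one in the gap agrees with the orientation, and the one in the core is typical and follows the frame.

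\begin{lemma}[Path cover]\label{lem:cover}
There are $2r$ sequences, depending only on the blocks, such that the following holds if Lemma~\ref{lem:bal} is applied to them. Let $F\supseteq B$ have size $O(\nu\ell n)$, and let $\mathcal S$ be a family of at most $n^4$ subsets of $V$. Then there are a set $Z$ and vertex-disjoint clean paths in $V\sm(F\cup Z)$, following the frame, on the cores of all but $O(\eps n/\ell)$ of the non-special blocks, such that:
\begin{enumerate}[(P1)]
\item any admissible ends for a border are joined by a clean path whose inner vertices lie in $Z$ and avoid any given $4bn/\ell$ vertices;
\item at least $(1-\sqrt\theta)n$ slots are good;
\item if $u$ is not heavy and has at least $\theta'n$ $\Gamma$-neighbours in $S\in\mathcal S$, then $u$ is a candidate for at least $\alpha n$ slots with occupant in $S$;
\item for each $\xi=\pm\xi_j$, with $L$ as in (M), at least $\alpha n$ subpaths on $L$ positions have at least $\beta n^{L-2}$ $\xi$-alternatives.
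\end{enumerate}
\end{lemma}

\section{Proof of main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:bal} to the sequences of Lemma~\ref{lem:cover}. Put the remaining heavy vertices into ports, and fill any other ports with arbitrary unused vertices. Every heavy vertex has now been used exactly once. Let $F$ consist of $B$, $W$ and all vertices used so far.

Let $\mathcal S$ consist of the sets $S^m$ from~\eqref{eq:layers}, where $S$ ranges over the sets $N_{i-1}(u)\cap N_i(w)\cap V_j$ of size at least $\theta n$. Apply Lemma~\ref{lem:cover}.

To \emph{borrow} a vertex that occupies a good slot is to use it at a second position. Its slot is then \emph{vacant}, although for now it keeps its occupant. A position is \emph{touched} when it becomes vacant or is involved in a replacement. Each borrowing or replacement below uses positions at distance at least two from all those touched before. We will touch $O(\eps n/\theta')\le\alpha^2n$ positions in total. So (P3) and (P4) always provide usable positions, and by (P2) all but $2\sqrt\theta n$ vertices can always be borrowed.

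\emph{Closing the walk.} Fill the gaps from left to right with borrowed vertices from the sets $S_i$, using (F4). Fill the uncovered cores greedily with clean paths of borrowed vertices that follow the frame. Then use (P1) to fill all borders with distinct vertices of $Z\sm F$. We obtain a closed walk on $\mathbb Z_n$ in which only the $O(\eps n)$ borrowed vertices are repeated.

\emph{Correcting the profile.} Let $\Delta$ be $(|V_1|,\dots,|V_r|)$ minus the profile of this walk. It has coordinate sum zero and $\|\Delta\|=O(\eps n)$. By Lemma~\ref{lem:bal}(iii), $q(\Delta)=O(\ell)$. Write $\Delta$ as in~\eqref{eq:round}, so that $\|\Delta'\|_1\le K$.

For each $j$, use (P4) $|m_j|$ times to replace a subpath by a $(\operatorname{sgn}m_j)\xi_j$-alternative whose inner vertices are borrowed. This is possible because at most $3L\sqrt\theta n^{L-2}<\beta n^{L-2}$ alternatives contain an unavailable vertex or two conflicting vertices. Then use the exchangers to add $\Delta'$ to the profile. The walk now visits each class $V_j$ exactly $|V_j|$ times.

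\emph{Absorption.} In each class, the number of unused vertices equals the number of vacant slots whose occupant is in that class. Pair them up. No unused vertex is heavy.

Consider an unused vertex $u$ and its vacant slot, and let $S$ be the set of candidates of the slot in the class of $u$. By~\eqref{eq:layers}, there is a least $m\le\lceil1/\theta'\rceil$ with $u\in S^m$. If $m=0$, put $u$ in the vacant slot. Otherwise (P3) lets $u$ replace the occupant $u'\in S^{m-1}$ of an untouched slot, and we continue with $u'$, which is not heavy. When all pairs have been treated, every vertex is used exactly once. So our sequence does not consist of counterexamples, a contradiction.
\end{proof}

\section{Blocks}\label{sec:blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
For $1/\eta,m\in\mathbb N$, let $f(\eta,m)$ be the limiting proportion of positions within distance $m$ of an $\eta$-joint. Choose $\eta$ and $m$ so that $f(\eta,m)$ is within $\eps$ of $\sup f$, and put $b=2m+7$. Given $\ell$, choose $\eta'<\eta$ so that at most $\eps n/(2\ell)$ positions are $\eta'$-weak.

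For an interval $J=[a+1,a']$ of $\ell$ positions, let $J^+$ be its extension by $b$ positions at each end. Call $J$ rigid if all its positions are rigid. Call it mixing if $J^+$ has no $\eta'$-weak position, and the midpoints of the two borders of $J$ and of the two parts of $J^+\sm J$ are all within distance $m$ of an $\eta$-joint.

Suppose that $J$ is neither. Then $J^+$ has an $\eta'$-weak position, or one of the four midpoints is within $2\ell$ of an $\eta'$-joint but not within $m$ of an $\eta$-joint. So there are at most $6\eps n$ such intervals. Lemma~\ref{lem:joint} gives (B3) for mixing intervals, with $\zeta$ independent of $\ell$.

Moves have charge zero. Hence, for fixed $L$, all but $o(n)$ intervals of $L$ positions carry only $o(n^{2L-2})$ pairs of tidy walks with the same ends and different charges.

Take $L=3$. For all but $o(n)$ rigid positions $i$, it follows that $q$ is constant on each side of $x_i$, outside $o(n)$ vertices. The sum of the two constants is $o(1)$ since $q(V)=o(n)$. It lies in a finite set, so it is zero. This gives (B1) for all but $o(n)$ rigid intervals.

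Now take $L=\ell+2b$. By Lemma~\ref{lem:joint} and averaging, all but $o(n)$ mixing intervals $J$ have the following property. There are vertices $u,w$ and a vector $z$ such that all but $o(n^{L-2})$ tidy walks on $J^+$ from $u$ to $w$ have charge $z$.

For $j\in[a,a'+1]$, let $\psi_j(v)$ be a most frequent charge of the tidy walks from $u$ that end with $v$ at position $j$. Define $\psi_j'(v)$ in the same way for the walks from $v$ at position $j$ to $w$. By Lemma~\ref{lem:joint}, each of these charges is attained by a positive proportion of all vertex sequences. Therefore
\[\psi_j(v)+\psi'_{j+1}(v')=z\qquad\text{and}\qquad\psi_j(v)+\psi'_j(v)-q(v)=z\]
hold for all but $o(n^2)$ edges $vv'\in G_j'$ and all but $o(n)$ vertices $v$ respectively.

We claim that, outside $o(n)$ vertices,
\[\psi_j=c_j+\phi_jx_j\qquad\text{and}\qquad\psi'_{j+1}=z-c_j-t_j\phi_jx_j\]
for some vectors $c_j,\phi_j$. For a split colour this holds because each side is almost completely joined to the corresponding side. For a non-split colour, let $X$ be a level set of $\psi_j$ of linear size, and let $Y$ be the matching level set of $\psi'_{j+1}$. The degree condition forces $|X|,|Y|\ge n/2-o(n)$. A second such pair $X',Y'$ would have $e_j(X,Y')=o(n^2)$, contradicting $\eta_j\ge\eta'$. So both functions are almost constant, which proves the claim with $\phi_j=0$.

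For $i\in J$ we conclude that $q=c_i-c_{i-1}+\phi_ix_i-t_{i-1}\phi_{i-1}x_{i-1}$ outside $o(n)$ vertices. Averaging over $V$ shows that $c_i-c_{i-1}=o(1)$. This difference lies in a finite set, so it vanishes, and (B2) follows.

Finally, lay intervals along the cycle with period $\ell+3$, discarding those that are neither rigid nor mixing and those among the $o(n)$ exceptions. In the rigid case discard the $o(n)$ mixing intervals as well. For the best starting point, at most $10\eps n$ positions remain uncovered. Let $T_i$ be the set of vertices that have the required degrees and satisfy the equations at $i$.
\end{proof}

\section{Frames}\label{sec:frames}

A \emph{forward $\mu$-track} on an interval is a sequence of sets $U_i$ of size at least $\mu n$ in which each vertex of $U_i$ has at least $\mu n$ $G_i$-neighbours in $U_{i+1}$. In a \emph{backward $\mu$-track}, each vertex of $U_{i+1}$ has at least $\mu n$ $G_i$-neighbours in $U_i$.

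\begin{lemma}\label{lem:reverse}
Every backward $\mu$-track $(U_i)$ contains a forward $\mu^2/(4r)$-track $(S_i)$ in which each $S_i$ lies in one class. The same holds with the directions exchanged.
\end{lemma}

\begin{proof}
Let the last set be the largest intersection of the last $U_i$ with a class. Given $S_{i+1}$ of size at least $\mu n/(2r)$, at least $\mu n/2$ vertices of $U_i$ have at least $\mu|S_{i+1}|/2$ neighbours in it. Let $S_i$ be the largest subset of these that lies in one class.
\end{proof}

The gaps may contain arbitrary colours. The next lemma controls their charge exactly, however long they are.

\begin{lemma}\label{lem:two}
Let $[a,a']$ be a gap and let $c\in\mathcal Q$. There are two forward $\mu$-tracks on it, with $\mu>0$ depending only on $\pi$, such that:
\begin{itemize}
\item every set lies in one class;
\item the first sets lie in opposite sides of colour $a-1$, and the last sets lie in opposite sides of colour $a'$;
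\item at each position, the vertices of at least one of the two sets have charge $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=q^{-1}(c)$ and $\mu_0=\min_j\pi_j/10$, so that $|A|\ge\mu_0n$. We build backward tracks from left to right. At each position we have sets $Y,Y'$ of size at least $(1/2-\mu_0/10)n$ with $Y\cup Y'=V$, starting with $X_{a-1}^+$ and $X_{a-1}^-$.

We choose $U\subseteq Y$ and $U'\subseteq Y'$, one of them inside $A$, with
\[|U|,|U'|\ge\mu_0n/3\qquad\text{and}\qquad|U\cup U'|\ge(1/2+\mu_0/6)n.\]
If $|A\sm Y|\ge\mu_0n/3$, take $U=Y$ and $U'=A\sm Y$. The case $|A\sm Y'|\ge\mu_0n/3$ is symmetric. Otherwise $|A\cap Y\cap Y'|\ge\mu_0n/3$, so without loss of generality $|Y|\ge(1/2+\mu_0/6)n$. Then take $U=Y$ and $U'=A\cap Y'$.

At the next position, let $Y$ and $Y'$ be the sets of vertices with at least $\mu_0^2n/30$ neighbours in $U$ and in $U'$ respectively. Double counting gives the required sizes. Every vertex has at least $\mu_0n/6$ neighbours in $U\cup U'$, so $Y\cup Y'=V$.

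At the last position, $U\cup U'$ has at least $\mu_0n/7$ vertices on each side of colour $a'$. So we can shrink $U$ and $U'$ to subsets of opposite sides, each of size at least $\mu_0n/20$. Now apply Lemma~\ref{lem:reverse}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Call the blocks and the gap positions \emph{units}, and list them in cyclic order starting with a block. A \emph{route} assigns an orientation to each block and a set within one class to each gap position. It thus gives each unit a charge of size $O(\ell)$.

Fix $c\in\mathcal Q$. Starting from opposite orientations of the first block and following the tracks of Lemma~\ref{lem:two}, we obtain a pair of routes that have opposite orientations in every block. Each of them satisfies the track and side conditions everywhere, except possibly between the last unit and the first.

Let $z_c$ be the total charge of both routes. The blocks contribute zero, and each gap position contributes $c+c'$ for some $c'\in\mathcal Q$. Suppose that $c$ maximises a linear functional on $\mathcal Q=-\mathcal Q$. Then the functional is non-negative on $z_c$. Hence $0$ lies in the convex hull of the vectors $z_c$.

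Given two pairs of routes and $\lambda\in[0,1]$, apply Lemma~\ref{lem:neck} to the differences of their charges on the units. Using the first pair on $I$ and the second elsewhere realises the corresponding convex combination of their totals, up to an error of $O(\ell)$. By~\eqref{eq:sym}, three such steps give a pair $R^+,R^-$ of total charge $O(\ell)$, still opposite in every block.

We next choose between $R^+$ and $R^-$ on each unit, according to a product $\varsigma_0\varsigma_1\varsigma_2$ of three sign functions on the units.

For $\varsigma_0$, divide the units into $\lceil\nu^{-4}\rceil$ intervals of nearly equal total length, and give these independent random signs. Let $\sigma^0$ be the resulting sequence of sides. By Kolmogorov's inequality, a fixed sequence $y$ satisfies
\[\Big|\sum_{i\in I}\sigma^0_iy_i\Big|\le\nu n/25\quad\text{for every interval }I\]
with probability $1-O(\nu^2)$. So we can fix $\varsigma_0$ such that this holds for the given sequences, and for $(x_i(v))_i$ for all but $\nu n$ vertices $v$. Let $B$ consist of these exceptional vertices and the $o(n)$ vertices that are atypical at more than $\nu n$ positions.

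Let $\varsigma_1$ be any sign function with at most $11$ changes. Lemma~\ref{lem:neck} with $\lambda=1/2$, applied to $\varsigma_0\varsigma_1$ times the differences between the charges of $R^+$ and $R^-$, gives $\varsigma_2$ with at most $10$ changes such that the chosen route has charge $O(\ell)$. The function $\varsigma_1\varsigma_2$ is constant on each of at most $22$ intervals. So all the required sequences are balanced, and they remain so when boundedly many blocks are forgotten.

The chosen route passes from one of the original routes to another boundedly often. Cover the two units at each such point, and also the last and first units, by a cut with at least three positions. Add one further cut containing enough blocks to hold the gadgets, and merge cuts that meet.

Each maximal interval of gap positions that are not interior to cuts now carries a single forward track. Suppose that it ends at a cut. Reverse the track by Lemma~\ref{lem:reverse}, fix a vertex $w$ in its last set, restrict the preceding set to the neighbours of $w$, and reverse the part before $w$ again. If the interval starts at a cut, then fix a vertex in its first set. Choosing all these vertices distinct gives (F4).

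For an exchanger at position $i$, choose non-heavy vertices $u,v$ in the two classes. By~\eqref{eq:cherry} they have unused common neighbours in $G_{i-1}$ and $G_i$, which we put at $i-1$ and $i+1$.

For a port on $[i-2,i+2]$, choose $i$ so that colours $i-2$ and $i+1$ are split. Take two non-heavy spare vertices on opposite sides of colour $i-2$, each of degree $n/2-o(n)$ in $G'_{i-2}$. Put a common $G_{i-3}$-neighbour of theirs at $i-3$. Every vertex has at least $n/5$ $G_{i-1}$-neighbours among the $G_{i-2}$-neighbours of one of the two. Do the same on the right.

Leave free positions between the gadgets and the ends of their cut. Fill each remaining interval of a cut greedily, using~\eqref{eq:cherry} for its last vertex. Only boundedly many vertices are involved, so they can all be distinct and the charge stays bounded.
\end{proof}

\begin{remark}\label{rem:free}
The function $\varsigma_1$ may be chosen after $\sigma^0$ and $B$ are known.
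\end{remark}

\section{Balancing}\label{sec:balancing}

\subsection{Placements}
The \emph{inner core} of a block consists of the positions of its core at distance at least five from both ends of the core. To \emph{place} $v\notin W$ at a position $i$ of an inner core with \emph{signs} $(s,s')$ is to put it there between two \emph{partners}
\[u\in N_{i-1}(v)\cap T_{i-1}\cap X_{i-1}^{t_{i-1}s}\qquad\text{and}\qquad w\in N_i(v)\cap T_{i+1}\cap X_i^{t_is'}.\]
So $v$ behaves as though $x_{i-1}(v)=s$ and $x_i(v)=s'$. Placed positions will be at least five apart, and a mixing block will receive at most one placement.

In a rigid block we say that $v$ \emph{stays} if $s=s'$, \emph{leaves} if $(s,s')=(\sigma_i,-\sigma_i)$, and \emph{returns} if $(s,s')=(-\sigma_i,\sigma_i)$. Leaving and returning vertices must alternate, starting with one that leaves and ending with one that returns. A staying vertex must have sign $-\sigma_i$ if it lies between a leaving vertex and its return, and sign $\sigma_i$ otherwise.

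Suppose that we have such placements in $O(\nu n)$ blocks, with all vertices and partners distinct and outside $W$. They extend greedily to disjoint paths on the cores that are clean away from the placed vertices and satisfy Lemma~\ref{lem:bal}(i). In a rigid block, consecutive partners can be linked because a typical vertex is adjacent to almost all of the appropriate side.

The \emph{level} of a position in a rigid block is $h_i=\sigma_i/2+\sum_{j<i}\sigma_j$, where the sum runs over the block. Levels are unchanged across a bipartite colour $i$ and change by $\sigma_i$ across a clique colour $i$. Define the \emph{value} of a vertex $v\notin W$ by
\[
g(v)=\begin{cases}
q(v)&\text{if $v$ is not placed,}\\
\phi_is'-t_{i-1}\phi_{i-1}s&\text{if $v$ is placed in a mixing block,}\\
ds,\quad -2dh_i,\quad 2dh_i&\text{if $v$ stays, leaves or returns, respectively.}
\end{cases}
\]
The placements in a block change its charge by the sum of $q(v)-g(v)$ over the placed vertices. In a mixing block this follows by telescoping (B2). In a rigid block it follows from the identity
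\[2(h_{i'}-h_i)=\sigma_i+2\sum_{i<j<i'}\sigma_j+\sigma_{i'}.\]
So $q(V)$ minus the total charge outside the ports equals
\begin{equation}\label{eq:D}
D=q(W)-\Sigma+\sum_{v\notin W}g(v).
\end{equation}
It remains to use all but $\ell$ heavy vertices and achieve $D=O(\ell)$.

Call a rigid block \emph{flat} if the levels in its inner core differ by at most $h=10^9$, and \emph{steep} otherwise. This does not depend on the thread.

\subsection{Augmenting a matching}

\begin{lemma}\label{lem:aug}
There is an absolute constant $R$ with the following property. Take four labels, arranged in two pairs of opposites, and call one label in each pair \emph{early}. Let $\tau_1,\dots,\tau_R$ be labellings of a finite set $\Omega$, in each of which opposite labels occur equally often. Let $M$ be a matching on $\Omega$ that misses at least $250$ elements.

Then for some $p\le4$ we can take the elements of $p-1$ edges of $M$ and two missed elements, and arrange them in pairs $u_1w_1,\dots,u_pw_p$ with indices $i_1<j_1<\dots<i_p<j_p$, so that each $\tau_{i_m}(u_m)$ is early and opposite to $\tau_{j_m}(w_m)$.
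\end{lemma}

\begin{proof}
Call a label \emph{popular for $i$} if $\tau_i$ gives it to at least ten missed elements. For $i<j$, call an ordered pair of labels \emph{popular for $(i,j)$} if it equals $(\tau_i(u),\tau_j(u'))$ for at least ten ordered pairs $(u,u')$ with $uu'\in M$. By the pigeonhole principle and Ramsey's theorem, there are eight indices among which neither notion depends on the indices.

Fix two of them, $i<j$, and take two copies of $\Omega$, labelled by $\tau_i$ and $\tau_j$. For each ordered pair $(u,u')$ with $uu'\in M$, join the first copy of $u$ to the second copy of $u'$ by an \emph{old} edge. Also choose a perfect matching of \emph{new} edges joining opposite labels. The union contains at least $250$ alternating paths whose ends are copies of missed elements. At most $16\cdot9+8\cdot9$ of them contain an unpopular old edge or end.

Take a path that contains neither, and keep only its sequence of labels. If two new edges start with the same label, cut out the part between their starts. This leaves $p\le4$ new edges.

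Each old edge joins consecutive new edges and specifies which of its ends should receive the smaller index. These requirements orient a path, so some linear order of the new edges satisfies all of them. In this order, give each new edge the next two of our eight indices, with the smaller index going to the early label. By popularity, the old edges and the two ends can now be realised at their assigned indices by distinct edges of $M$ and distinct missed elements.
\end{proof}

\subsection{Mixing and flat blocks}

\begin{proof}[Proof of Lemma~\ref{lem:bal} in the jointed case, and in the rigid case when at least half of the blocks are flat]
Take any frame given by Lemma~\ref{lem:frame}. Let $\Omega$ consist of $V\sm W$ and boundedly many \emph{dummies}. Each dummy has a fixed value in $\mathcal Q$. By~\eqref{eq:sym} we can choose them so that $|\Omega|$ is even and their values sum to $q(W)-\Sigma+O(1)$. Then $D=\sum_{v\in\Omega}g(v)+O(1)$.

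We maintain a matching $M$ on $\Omega$ in which the two values on each edge sum to zero. Every placed vertex is matched, and every matched heavy vertex is placed. Initially nothing is placed, and by~\eqref{eq:sym} we can match all but $O(\nu n)$ elements.

Each placed vertex has a \emph{reserve} of possible partners on each side. Reserves start with size $20$, are pairwise disjoint, and contain no placed vertex. While $M$ misses at least $250$ elements, we augment it as follows.

\emph{Sites.} In the jointed case there are at least $\gamma n/(2\ell)$ mixing blocks. Choose $R$ unused ones whose middle positions $i$ have the same pair $(\phi_i,t_{i-1}\phi_{i-1})$, and call these positions sites.

In the rigid case choose one unused flat block. Its inner core has no $h+1$ consecutive clique colours and has at most $h+1$ levels. As $\ell$ is large, it contains $R$ bipartite colours at the same level, pairwise at least ten apart. Each such colour $i$ gives a site $\{i,i+1\}$.

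\emph{Signs.} Let $j$ be a colour incident with a position of a site. Let $Q^s$ be $T_j\cap T_{j+1}\cap X_j^{t_js}$ with $W$ and all placed or reserved vertices removed. Then $|Q^s|\ge n/3$. Say that $v$ \emph{accepts} $s$ if it has at least $400$ $G_j$-neighbours in $Q^s$. Every vertex accepts some sign, and by double counting at least $n/2+k-1200$ vertices accept each sign.

Since $k\to\infty$, there is a map $y_j:\Omega\to\{\pm1\}$ with sum zero that gives each vertex a sign it accepts and gives the dummies any prescribed signs. At a site in a mixing block, prescribe for each dummy a pair of signs that produces its value, which exists by (B2). At a site in a flat block, give each dummy three equal signs, equal to its value if $d=1$.

\emph{Labels.} At a site $i$ in a mixing block, label $v$ by $(y_{i-1}(v),y_i(v))$. Opposite pairs of signs occur equally often, and they have opposite values at all the chosen sites. Choose the early labels arbitrarily.

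At a site $\{i,i+1\}$ in a flat block, put $\sigma=\sigma_i=-\sigma_{i+1}$. Assign $v$ to position $i$ if $y_i(v)=\sigma$ and to position $i+1$ otherwise, with signs given by the maps $y_j$. Then each element stays with the side of the frame, or returns at $i$, or leaves at $i+1$. Let $c$ elements return and $c'$ leave.

Suppose that $c>c'$. Exactly $c$ elements have $(y_{i-1},y_i)=(\sigma,-\sigma)$, so at least $c-c'$ of them stay at $i+1$. Reassign $c-c'$ of these to $i$, where they leave. If $c<c'$, then symmetrically reassign $c'-c$ elements with $(y_i,y_{i+1})=(\sigma,-\sigma)$ that stay at $i$ to position $i+1$, where they return.

Now equally many elements leave and return, and equally many stay with each sign. Dummies always stay. Use these four behaviours as labels, with leaving opposite to returning and leaving early. Opposite labels have opposite values, because all the sites are at the same level.

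\emph{The augmentation.} Apply Lemma~\ref{lem:aug}. Cancel the placements of the removed edges, and place the vertices of the new pairs at their sites according to their labels. Dummies are not placed. The order of the indices ensures that leaving and returning vertices alternate correctly. At most eight vertices are placed, so the bound $400$ lets us choose their reserves.

Delete each newly placed vertex from any earlier reserve that contains it. If a reserve becomes empty, delete the edge of its owner from $M$ and cancel the placements on that edge.

After $m$ augmentations at most $8m/20$ edges have been deleted in this way, so $M$ has grown by at least $m/2$. The process therefore stops after $O(\nu n)$ augmentations, and unused blocks never run out. At the end, fewer than $250$ elements are missed. So fewer than $250$ heavy vertices outside $W$ are unplaced, and $D=O(1)$. Choose one partner from each reserve.
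\end{proof}

\subsection{Steep blocks}
In a steep block, a single change of thread can alter the charge by a large amount. We measure how many changes are available, reduce all errors to that scale, and then use the changes to remove them.

\begin{proof}[Proof of Lemma~\ref{lem:bal} in the rigid case when at least half of the blocks are steep]
A \emph{switch} at $i$ is a path $uvw$ that would place $v$ at $i$ with signs $(s,-s)$ and partners $u,w$. Let $\kappa_i$ be the least size of a vertex set that, for one of the two values of $s$, meets all such switches. By~\eqref{eq:cherry}, $\kappa_i\ge k$.

For each steep block take the minimum of $\kappa_i$ over its inner core, and let $\kappa^*$ be a median of these minima. Put $\kappa=\min\{\kappa^*,\nu n\}$. As $\kappa\to\infty$, it exceeds every bounded quantity. At least $n/(5\ell)$ steep blocks are \emph{high}, meaning that $\kappa_i\ge\kappa$ throughout the inner core. If $\kappa=\kappa^*$, we can also choose at least $n/(5\ell)$ \emph{low} positions with $\kappa_i\le\kappa$, in distinct blocks.

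We use the two extra sequences in Lemma~\ref{lem:frame} as follows. The first is the indicator of the low positions. For the second, fix in each high block positions $i<i'$ of the inner core with $|h_{i'}-h_i|>h$, and define $y_i$ by $\sigma_iy_i=\operatorname{sgn}(h_{i'}-h_i)$. This does not depend on the thread. Put $y=0$ elsewhere. Balance ensures that each side occurs at $n/(20\ell)$ or more low positions, and each sign of $h_{i'}-h_i$ in $n/(20\ell)$ or more high blocks.

Call a placement \emph{easy} if there are at least $n/6$ choices for each partner. Partners for easy placements are chosen greedily at the end. A heavy vertex outside $W$ is \emph{missing} if it is neither placed nor part of a chosen switch.

\emph{Stage 1: at most $101\kappa$ vertices are missing and $|D|\le10\kappa$.} If $\kappa=\nu n$, this holds with nothing placed. So assume that $\kappa=\kappa^*$.

We first claim that each low position $i$ has disjoint sets $L_i^+,L_i^-$, of size at least $n/2-3\kappa$, such that each vertex of $L_i^s$ has an easy placement at $i$ with signs $(s,s)$. Let $F_i$ have size at most $\kappa$ and meet all switches with signs $(s,-s)$. Put
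\[X=(T_{i-1}\cap X_{i-1}^{t_{i-1}s})\sm F_i,\qquad Y=(T_{i+1}\cap X_i^{-t_is})\sm F_i.\]
Let $A$ be the set of vertices with at least two $G_{i-1}$-neighbours in $X$, and let $A'$ be the set with at least two $G_i$-neighbours in $Y$.

The degree condition gives $e_{i-1}(X,A)\ge|X|n/2$, and likewise for $Y$ and $A'$. So $|A|,|A'|\ge n/2$. Also $A\cap A'\subseteq F_i$, so $|A|\le n/2+\kappa$. Hence all but $2\kappa$ vertices of $A$ are adjacent to half of $X$. A vertex outside $A'$ has at most one neighbour in $Y$, so it has $n/6$ typical neighbours on the other side. This gives $L_i^s\subseteq A\sm A'$, and symmetrically $L_i^{-s}\subseteq A'\sm A$, proving the claim.

We now choose $\varsigma_1$, using Remark~\ref{rem:free}. Divide the low positions into $11$ consecutive zones. Consider one zone, with positions $i_1<\dots<i_M$, where $M\ge n/(100\ell)$. For heavy $v$, let $f_j(v)=\pm1$ if $v\in L_{i_j}^{\pm\sigma^0_{i_j}}$, and $f_j(v)=0$ otherwise. Let $z(v)$ be the number of zeros, so that $\sum_vz(v)\le6\kappa M$. For $p\in[M]$, let
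\[a_p(v)=|\{j\le p:f_j(v)=1\}|+|\{j>p:f_j(v)=-1\}|.\]
This counts the positions of the zone where $v$ can stay if the thread is reversed after $i_p$. Let $p_v$ minimise $a_p(v)$. Each non-zero term between $p$ and $p_v$ contributes to $a_p(v)$ or to $a_{p_v}(v)$. Hence
\[2a_p(v)\ge|p-p_v|-z(v).\]

Choose $p$ uniformly at random. The expected number of heavy $v$ with $|p-p_v|\le2z(v)$ is at most $25\kappa$. So with probability at least $3/4$ there are at most $100\kappa$ of them. Every other heavy $v$ has $a_p(v)>|p-p_v|/4$.

Call $p$ \emph{crowded} if, for some integer $s\ge1$, more than $s$ heavy vertices have $|p-p_v|\le4s$. We bound the number of crowded points as in the Hardy--Littlewood maximal inequality. By Vitali's covering lemma, they are covered by the threefold dilates of disjoint witnessing intervals, so there are at most $27|B|<M/100$ of them.

If $p$ is not crowded, order the heavy vertices with $|p-p_v|>2z(v)$ by $|p-p_v|$. The $s$-th of them has $a_p(v)\ge s$, so they can be assigned distinct positions greedily. The same argument applies with each $f_j$ negated, and some $p$ works for both signs. Let $\varsigma_1$ change sign just after the block of $i_p$, in each zone.

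The function $\varsigma_2$ is constant on at least one zone. Using that zone, and allowing for the boundedly many forgotten blocks, we place all but $101\kappa$ heavy vertices outside $W$ as staying vertices. At this point $D=O(\nu n)$.

Suppose that $D>10\kappa$. Then $d=1$ and all values are $\pm1$. By~\eqref{eq:D}, more than $n/2+3\kappa$ vertices have value $1$. So at an unused low position with $\sigma_i=-1$, one of them lies in $L_i^-$. Placing it there, and cancelling any earlier placement of it, reduces $D$ by $2$. The case $D<-10\kappa$ is symmetric. After $O(\nu n)$ such steps, Stage 1 is complete.

\emph{Stage 2.} Put $m=10^4$, and let $\Phi$ be the number of missing vertices plus $|D|/10^4$. Thus $\Phi\le200\kappa$. We repeat the following two steps for as long as one applies, each time in an unused high block.

\emph{Covering step.} Suppose that at least $3m$ vertices are missing. The inner core has more than $h$ clique colours. So we can choose $3m$ of them, with a further position before and after them, all at least ten apart and within a stretch containing at most $31m$ clique colours. Levels in this stretch differ by at most $31m$.

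Assign a different missing vertex $v$ to each chosen colour $i$. It has easy placements at $i$ with signs $(x_{i-1}(v),x_i(v))$ and at $i+1$ with signs $(x_i(v),x_{i+1}(v))$. Since $\sigma_i=\sigma_{i+1}$, either $v$ can stay with sign $\sigma_i$, or it can stay with sign $-\sigma_i$, or it can both leave and return. Take $m$ vertices of the same kind.
\begin{itemize}
\item If they are of the first kind, place them.
\item If they are of the second kind, place them and enclose them between a leaving switch and a returning switch at the two further positions.
\item If they are of the third kind, place them leaving and returning alternately. Call each leaving vertex and its return a \emph{couple}.
\end{itemize}

\emph{Charge step.} Suppose that $|D|\ge10\ell$. Choose the block so that $h_{i'}-h_i$ has the sign opposite to that of $D$. Use a leaving switch at $i$ and a returning switch at $i'$.

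In both steps, each switch is chosen to avoid $W$, all earlier switches and the $m$ vertices of the current step. Its three vertices lose any earlier placement, and if one of them was in a couple, the other member loses its placement too. Switches are never disturbed afterwards.

The two values of a couple sum to at most $62m$ in absolute value. So in each step the cancellations create at most six missing vertices and change $D$ by at most $400m$.

The new placements of a covering step remove $m$ missing vertices and change $D$ by at most $100m$. Those of a charge step reduce $|D|$ by at least $2h-2$, and they cannot overshoot because levels differ by less than $\ell$. In either case $\Phi$ falls by at least $m/2$.

Hence there are at most $\kappa/25$ steps. A switch therefore always has to avoid fewer than $\kappa$ vertices, so it exists in a high block. When neither step applies, fewer than $3m\le\ell$ vertices are missing and $|D|<10\ell$.
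\end{proof}

\section{Almost spanning path cover}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We first define the sequences. Let $\xi=\pm\xi_j$, and consider an interval from (M) that lies in a rigid block and starts at position $i$. All but $o(n^L)$ tidy walks on it lie on a thread. So one thread carries at least $\beta n^L/3$ of the walks in (M). Let $y_i$ be its side at $i$, and put $y=0$ elsewhere.

Call the non-special blocks \emph{ordinary}. If $y$ is balanced, then at least $\beta n/3$ intervals from (M) lie in ordinary cores and carry at least $\beta n^L/3$ walks from (M) that follow the frame.

\emph{Weights.} The \emph{natural weight} of a tidy walk is $n^{-1}\prod_iP_i(v_i,v_{i+1})$. Consider the clean paths on ordinary cores that follow the frame and avoid $F$. Give such a path $Q$ the weight $\omega(Q)$ equal to its natural weight in a mixing block, and twice its natural weight in a rigid block.

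All row and column sums of the $P_i$ are at most $1+o(1)$, with average $1-o(1)$. So the tidy walks on a core have total natural weight $1+o(1)$, and in a rigid block half of this lies on each thread. The weight passing through a given vertex at a given position is at most $(1+o(1))/n$. Hence the paths of each block have total $\omega$-weight between $1-\eps/2$ and $1+o(1)$.

Moreover, the $\omega$-weight of the paths containing a given subwalk is at most $1+o(1)$ times its natural weight, or $2+o(1)$ times in a rigid block. Comparing totals gives the following.
\begin{enumerate}
\item[($*$)] Let $\mathcal A$ be a family of tidy walks that follow the frame, on a subinterval of an ordinary core. The paths containing a member of $\mathcal A$ have $\omega$-weight at least the natural weight of $\mathcal A$ minus $\eps$.
\end{enumerate}
For $v\notin B$, the sequence $(x_i(v))_i$ is balanced. So $x_i(v)=\sigma_i$ for at most half of the positions in rigid blocks, plus $\nu n$. The total weight of the paths through $v$ is therefore at most $1+2\nu$.

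\emph{Weighted counts.} Each of (P2)--(P4) counts something along the paths. We compute the corresponding $\omega$-weighted totals.

The total weight of slots is $(1-O(\eps))n$. At one position there are at most $r\theta n^3$ triples of vertices that give a slot that is not good. Each triple has natural weight at most $256/n^3$. So good slots have total weight $(1-O(\theta))n$.

For (P3), let $o\notin B$ be a $\Gamma$-neighbour of $u$. We claim that there are at least $\gamma n/2$ inner positions of ordinary cores, each with at least $\gamma^2n^2$ tidy walks on three positions that follow the frame, have $o$ in the middle and have $u$ as a candidate.

In the jointed case, use the $\gamma_0$-joints at which $u$ and $o$ are twins. All but $O(\eps n)$ of them are inner positions of ordinary cores, and these cores belong to mixing blocks.

In the rigid case $u\notin B$. The number of positions with $x_i(u)=x_i(o)=\sigma_i$ differs from the number with $x_i(u)=x_i(o)=-\sigma_i$ by
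\[\tfrac12\Big|\sum_i\sigma_i\big(x_i(u)+x_i(o)\big)\Big|\le\nu n.\]
So at $n/9$ or more inner positions of ordinary cores, both vertices are typical and lie on side $\sigma_i$. At such a position, almost all choices of neighbours on the thread work. This proves the claim.

Each of these walks has natural weight at least $\gamma^2/(100n^3)$, and there are at least $\theta'n/2$ choices of $o\in S$. By ($*$), the slots in (P3) have total weight at least $\theta'\gamma^5n/400-\eps n\ge2\alpha n$.

For (P4), each walk from (M) has natural weight at least $(\beta/10)^Ln^{-L}$. By ($*$) and the first paragraph, the subpaths in (P4) also have total weight at least $2\alpha n$.

\emph{The set $Z$.} Put each vertex in $Z$ independently with probability $\eps$. Any admissible ends for a border are joined by at least $\zeta n^b$ clean walks. This is (B3) in a mixing block, and in a rigid block it follows greedily if $\zeta\le6^{-b}$. By McDiarmid's inequality, with high probability there are always at least $\zeta\eps^bn^b/2$ such paths with inner vertices in $Z$. A set of $4bn/\ell$ vertices meets at most $4b^2n^b/\ell$ of them, which gives (P1).

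Delete the core paths that meet $Z$, and multiply the remaining weights by $(1-\eps)^{-(\ell-2b)}$. The paths through a given vertex have total weight $O(1)$. Those through two given vertices, or through a given vertex in a given block, have total weight at most a constant times $1/n$. So by McDiarmid's inequality, with high probability each of our polynomially many weighted counts changes by $o(n)$, and every block and every vertex carries weight at most $1+2\eps$. Fix such a set $Z$.

\emph{The matching.} Regard each path as a hyperedge consisting of its block and its vertices. Keep each path independently with probability $\sqrt n$ times its weight. With high probability, no two kept paths give the same hyperedge. By Chernoff's bound, we may also assume that all degrees are at most $\Delta=(1+3\eps)\sqrt n$, all codegrees are at most $\Delta^{1/2}$, and each of our counts equals $(1+o(1))\sqrt n$ times its weighted total.

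Apply Theorem~\ref{thm:egj} to these counts and to the constant function. It gives a matching that attains at least a $(1-4\eps)$-fraction of each weighted total. This matching covers all but $O(\eps n/\ell)$ ordinary blocks and satisfies (P2)--(P4).
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{The exact threshold}
Theorem~\ref{thm:general} locates the pattern threshold for Hamilton cycles up to an additive constant. It falls short of the exact answer suggested in~\cite{bmps}.

\begin{problem}
Does $\delta(\mathbf G)\ge\lfloor n/2\rfloor+1$ guarantee every colour pattern of a Hamilton cycle?
\end{problem}

Our proof uses the surplus $k$ to fill the cuts and gadgets, to choose the balanced signs $y_j$, and to guarantee enough switches in steep blocks. At the conjectured bound, \eqref{eq:cherry} gives only one or two common neighbours, so these tasks would have to share very few vertices. In particular, the bounded errors left by Lemmas~\ref{lem:neck} and~\ref{lem:aug} would have to be removed exactly. We have not been able to do this.

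\subsection{Extensions}
It is natural to ask whether Theorem~\ref{thm:main} holds for digraphs of minimum semidegree $n/2+C$. Such a result would prescribe the direction of each edge as well as its colour. Section~\ref{sec:balancing} relies on the fact that a split colour has the same partition at both ends of an edge, and this can fail for digraphs.

\end{document}
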